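# Uniform response laws for non-Hermitian systems: All levels, all degeneracies, and finite perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of a non-Hermitian system changes qualitatively at spectral degeneracies. The modal expansion of the adjugate matrix describes these changes through smoothly varying data. However, the resulting response laws hold only to leading order, and only for the levels of maximal partial multiplicity. Here we derive laws that hold for every Hamiltonian, every level, and every perturbation strength. They rest on one polynomial, whose two lowest coefficients are the squared denominator and numerator of the modal expansion. For a generic perturbation, modeled by a complex Gaussian matrix, we obtain exact formulas for the mean level density, the mean Green's function, the Petermann factors, and the distribution of the driven intensity. A deterministic expression gives the mean logarithm of the squared secular determinant to within one, whatever the dimension and the degeneracy structure. This error, and a companion bound on the fluctuations, are asymptotically optimal up to a factor of two. We deduce a smooth quantization condition that locates each perturbed level, and a bound on the collective splitting under arbitrary perturbations.

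## I. Introduction

Open classical and quantum systems are often described by effective non-Hermitian Hamiltonians [1,2]. Their degeneracies range from diabolic points, where all eigenvectors survive, to exceptional points (EPs), where only one does. Each scenario has its own power laws for the level splitting and the resonant intensity. The prefactors are known as response strengths [3].

A central problem is to describe these scenarios together. Bid and Schomerus [4] did so by expanding the Green's function in the modes of the adjugate matrix, which vary smoothly with the Hamiltonian and deliver the leading response strengths of any degeneracy. They later recovered all partial multiplicities from the ranks of these modes [5]. Exactly at a degeneracy, the asymptotic splitting of all levels is given by Lidskii's theory [6], and has recently been classified algebraically by Sayyad and Starkov [7].

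Three limitations remain. (i) The splitting laws are asymptotic. Their range of validity shrinks to zero as another degeneracy is approached, and the choice of law depends on multiplicities that jump. (ii) The response-strength functions of Ref. [4] do not determine the subleading levels. We will give two systems for which all these functions agree, although their levels split with different exponents. (iii) The physical response is that of the ideal system, whose divergences are cut off by imperfections.

In this work we remove these limitations for generic perturbations. Our laws use no multiplicities as input, and are either exact or carry explicit error bounds that are uniform in the Hamiltonian.

Section II reviews the modal expansion and earlier work on random perturbations. Section III states and derives the main result. Section IV applies it to individual levels, Petermann factors, and response strengths. Section V gives examples, Sec. VI collects the findings, and Sec. VII concludes. The Appendix contains the remaining technical steps.

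## II. Setting the scene

### A. Modal expansion and response strengths

Let $H$ be an $N\times N$ matrix, and set $M=E-H$, $p(E)=\det M$, and $G=M^{-1}$. With the detuning $\lambda=E-\Omega$ from a reference energy, the expansion of Ref. [4] reads

$$
G(E)=\frac{\sum_k\lambda^k\mathcal B_k}{\sum_k\lambda^kc_k}. \tag{1}
$$

Suppose that $\Omega$ is an eigenvalue with partial multiplicities $\ell=l_1\ge\dots\ge l_\gamma$, which sum to the algebraic multiplicity $\alpha$. The first finite mode is then $\mathcal B_\star=\mathcal B_{\alpha-\ell}$. Its spectral and Frobenius norms give the response strengths

$$
\xi=\|\mathcal B_\star\|_2/|c_\alpha|,\qquad \eta=\|\mathcal B_\star\|_F/|c_\alpha|. \tag{2}
$$

A perturbation of norm $\varepsilon\to0$ produces a maximal splitting $(\varepsilon\xi)^{1/\ell}$, and the response power $P(E)=\operatorname{tr}G^\dagger G$ diverges as $\eta^2/|\lambda|^{2\ell}$. The ratios $\|\mathcal B_m\|_F/|c_n|$ form the hierarchy of response-strength functions of Ref. [4].

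### B. Retaining all minors

Let $\mathcal M^{(r)}$ be the matrix of the minors of $M$ obtained by deleting $r$ rows and $r$ columns. The modes $\mathcal B_k$ are partial traces of such minors. We keep their full norms instead. Denote the eigenvalues of $S=MM^\dagger$ by $s_1\le\dots\le s_N$, and its orthonormal eigenvectors by $|u_j\rangle$. The Cauchy–Binet formula gives

$$
\mathcal D(E,y)\equiv\sum_{r=0}^N y^r\|\mathcal M^{(r)}\|_F^2=\prod_j(s_j+y). \tag{3}
$$

The coefficient of $y^0$ is $|\sum_k\lambda^kc_k|^2=|p|^2$, and that of $y^1$ is $\|\sum_k\lambda^k\mathcal B_k\|_F^2=|p|^2P$. The response-strength functions are therefore contained in the first two terms of $\mathcal D$.

### C. Generic perturbations

We represent a generic perturbation as $H+\varepsilon V$, where the elements of $V$ are independent standard complex Gaussians, $\mathbb E|V_{ab}|^2=1$. This weights all directions in matrix space equally. We write $\tau=\varepsilon^2$ and define

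$$
\mathcal L(E)=\ln|\det(E-H-\varepsilon V)|^2,\qquad \Phi(E)=\mathbb E\,\mathcal L(E). \tag{4}
$$

The density of the perturbed levels $\tilde E_j$ is $\nabla^2\mathcal L/4\pi$, so that their mean density is $\nabla^2\Phi/4\pi$.

In random-matrix theory this is the deformed Ginibre ensemble. Its limit $N\to\infty$ with $\tau=1/N$ is known to be governed by the potential [9–11]

$$
\Phi_0(E)=\max_{y\ge0}\,[\ln\mathcal D(E,y)-y/\tau]. \tag{5}
$$

Under regularity and convergence assumptions on $H$, Sarapin [11] bounds the error in the mean of $\sum_j\phi(\tilde E_j)$ by $O(N^{1/2})$, for test functions $\phi$ in the bulk. Deterministic approximations of $\mathcal L$ with error $o(N)$ exist for variance profiles [12] and for polynomially weak noise [13]. Local laws with errors $N^\delta$ are known in regular settings [14]. References [12–14] also cover non-Gaussian noise. These are all large-$N$ statements, and do not quantify the response of a few nearly degenerate levels.

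At finite $N$, exact densities are known for normal $H$ [15] and for special non-normal $H$ [16]. For general $H$ there are representations as multiple supersymmetric integrals [11] and as integrals over eigenvectors [17]. We will obtain a variational representation, from which uniform bounds follow directly.

## III. Developing the formalism

### A. Statement of the main result

Drive the system by a source $|g\rangle$ with independent standard complex Gaussian components. The weights $w_j=|\langle u_j|g\rangle|^2$ are independent exponential variables of unit mean. Define

$$
Y_\tau=\operatorname*{arg\,max}_{y\ge0}\Big[\sum_jw_j\ln(s_j+y)-\frac y\tau\Big],\qquad \kappa_\tau=\frac{\mathbb E\,Y_\tau}{\tau}. \tag{6}
$$

These quantities involve only the unperturbed system. The following statements hold for every $N$, $H$, $E$, and $\varepsilon>0$.

The spectral response is given exactly by

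$$
\Phi(E)=\mathbb E\max_{y\ge0}\Big[\sum_jw_j\ln(s_j+y)-\frac y\tau\Big], \tag{7}
$$

and obeys

$$
0\le\Phi(E)-\Phi_0(E)\le\min\{1,\ \varepsilon^2P(E)\}. \tag{8}
$$

The intensity $\mathcal I_\tau=\|(E-H-\varepsilon V)^{-1}g\|^2$ in the perturbed system has the distribution

$$
\Pr(\mathcal I_\tau\le x)=\mathbb E\exp\Big[-\frac{Y_{\tau+1/x}}{\tau(1+\tau x)}\Big],\qquad x>0. \tag{9}
$$

The fluctuations between individual perturbations satisfy

$$
\operatorname{var}\mathcal L(E)\le4+2\ln(1+\hat\kappa),\qquad \hat\kappa=\max\{1,\kappa_{2\tau}\}\le N. \tag{10}
$$

In the derivation we take the $s_j$ to be positive and distinct. Appendix A1 removes this restriction.

### B. Quantization condition

**1. *The distribution of the maximizer.*** Let $Q(y)=\sum_jw_j/(s_j+y)$, so that $Q(0)=\|Gg\|^2$ is the unperturbed intensity. The bracket in Eq. (6) is strictly concave. Hence $Y_\tau$ solves $Q(Y_\tau)=1/\tau$ if $Q(0)>1/\tau$, and vanishes otherwise. In both cases

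$$
\frac{Y_\tau}{\tau}=\sum_jw_j\frac{Y_\tau}{s_j+Y_\tau}. \tag{11}
$$

Since $Y_\tau$ is nondecreasing in $\tau$, so is $\kappa_\tau$, and $\kappa_\tau\le N$. We interpret $\kappa_\tau$ as the number of response channels $|u_j\rangle$ that the perturbation saturates.

The event $Y_\tau>y$ coincides with $Q(y)>1/\tau$, and $Q(y)$ is a sum of independent exponential variables with rates $s_j+y$. Partial fractions of its Laplace transform give

$$
\Pr(Y_\tau>y)=\sum_je^{-(s_j+y)/\tau}\prod_{k\ne j}\frac{s_k+y}{s_k-s_j}
=\sum_je^{-(s_j+y)/\tau}\frac{\Delta_j(s;-y)}{\Delta(s)}. \tag{12}
$$

Here $\Delta(s)=\prod_{j<k}(s_k-s_j)$, and $\Delta_j(s;t)$ is the same determinant with $s_j$ replaced by $t$.

**2. *Reduction to independent variables.*** We import one result from random-matrix theory [18]. For $X=M-\varepsilon V$, the unordered eigenvalues of $XX^\dagger$ have the joint density

$$
\frac1{N!}\frac{\Delta(x)}{\Delta(s)}\det[k(s_i,x_j)],\qquad k(s,x)=\frac1\tau e^{-(s+x)/\tau}I_0\!\Big(\frac{2\sqrt{sx}}{\tau}\Big).
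$$

Let $z_j$ be independent complex Gaussians with mean $\sqrt{s_j}$ and variance $\tau$. Then $x_j=|z_j|^2$ has the density $k(s_j,\cdot)$. Expanding the determinant gives, for any symmetric function $F$,

$$
\mathbb E\,F(\operatorname{spec}XX^\dagger)=\mathbb E[F(x)\Delta(x)]/\Delta(s). \tag{13}
$$

**3. *Two averages.*** A Gaussian integral yields, for $\sigma>0$,

$$
\mathbb E\,e^{-x_j/\sigma}=\frac{\sigma}{\sigma+\tau}\,e^{-s_j/(\sigma+\tau)}. \tag{14}
$$

By Eq. (14), the Laguerre generating function $\sum_mt^mL_m(x_j/\tau)=(1-t)^{-1}e^{-tx_j/[\tau(1-t)]}$ averages to $e^{-ts_j/\tau}$. The monic polynomials $\pi_m(x)=(-\tau)^mm!\,L_m(x/\tau)$ therefore obey

$$
\mathbb E\,\pi_m(x_j)=s_j^m,\qquad \pi_m(0)=\int_0^\infty\frac{dy}{\tau}e^{-y/\tau}(-y)^m.
$$

We write $\Delta(x)=\det[\pi_m(x_k)]$ with $m=0,\dots,N-1$, and average row by row. This gives

$$
\mathbb E\,\Delta_j(x;0)=\int_0^\infty\frac{dy}{\tau}e^{-y/\tau}\Delta_j(s;-y). \tag{15}
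$$

**4. *Varying the perturbation strength.*** As in the diffusion approach of Ref. [19], we treat $\tau$ as a time. Take $F=\sum_j\ln x_j$ in Eq. (13). Under the Gaussian average, $\partial_\tau$ acts as $\sum_j\partial_{z_j}\partial_{\bar z_j}$. In the sense of distributions,

$$
\sum_j\partial_{z_j}\partial_{\bar z_j}(F\Delta)=F\sum_j\partial_{x_j}(x_j\partial_{x_j}\Delta)+2\sum_j\partial_{x_j}\Delta+\pi\Delta\sum_j\delta^{(2)}(z_j).
$$

The first two sums are antisymmetric polynomials of lower degree than $\Delta$, and so vanish. The density of $z_j$ at the origin is $e^{-s_j/\tau}/\pi\tau$. Equations (15) and (12) then give

$$
\partial_\tau\Phi=\frac1\tau\sum_je^{-s_j/\tau}\frac{\mathbb E\,\Delta_j(x;0)}{\Delta(s)}
=\frac1{\tau^2}\int_0^\infty\Pr(Y_\tau>y)\,dy=\frac{\kappa_\tau}{\tau}. \tag{16}
$$

**5. *Integrating the flow.*** The maximum in Eq. (7) has the $\tau$ derivative $Y_\tau/\tau^2$, whose mean agrees with Eq. (16). Both sides of Eq. (7) tend to $\sum_j\ln s_j$ as $\tau\to0$. This proves Eq. (7).

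**6. *Eliminating the source.*** Let $f(y)=\ln\mathcal D(E,y)-y/\tau$, and denote its maximizer by $y_*$. Inserting $y=y_*$ into Eq. (7) gives $\Phi\ge\Phi_0$.

For the upper bound, write Eq. (7) as

$$
\Phi=\mathbb E f(Y_\tau)+\sum_j\mathbb E[(w_j-1)\ln(s_j+Y_\tau)].
$$

Integration by parts against $e^{-w}$ gives $\mathbb E[(w-1)\varphi(w)]=\mathbb E[w\varphi'(w)]$. The maximizer is continuous and piecewise smooth in each $w_j$. Where it is positive, differentiating $Q(Y_\tau)=1/\tau$ gives

$$
\frac{\partial Y_\tau}{\partial w_j}=\frac{(s_j+Y_\tau)^{-1}}{\sum_kw_k(s_k+Y_\tau)^{-2}},
\qquad\text{hence}\qquad
\sum_j\frac{w_j}{s_j+Y_\tau}\frac{\partial Y_\tau}{\partial w_j}=1.
$$

Where $Y_\tau=0$, the derivatives vanish almost everywhere. We arrive at the identity

$$
\Phi=\mathbb E f(Y_\tau)+\Pr(Y_\tau>0). \tag{17}
$$

The first term is at most $\Phi_0$. The second equals $\Pr(\tau Q(0)>1)$, which by Markov's inequality is at most $\min\{1,\tau P\}$. This proves Eq. (8).

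### C. Green's function

The same averages determine the physical response. For fixed $V$, Eq. (12) with $y=0$ gives the probability that the source produces an intensity above $1/\sigma$. It equals $F=\sum_je^{-x_j/\sigma}\Delta_j(x;0)/\Delta(x)$, evaluated at the eigenvalues of $XX^\dagger$. We insert this into Eq. (13) and use Eqs. (14) and (15). With $c=\sigma/[\tau(\sigma+\tau)]=1/\tau-1/(\sigma+\tau)$,

$$
\begin{aligned}
\Pr(\mathcal I_\tau>1/\sigma)&=c\int_0^\infty dy\,e^{-y/\tau}\sum_je^{-s_j/(\sigma+\tau)}\frac{\Delta_j(s;-y)}{\Delta(s)}\\
&=c\int_0^\infty dy\,e^{-cy}\Pr(Y_{\sigma+\tau}>y)=1-\mathbb E\,e^{-cY_{\sigma+\tau}}.
\end{aligned}
$$

Setting $\sigma=1/x$ proves Eq. (9). Since $1-e^{-t}\le t$, it follows that

$$
\Pr(\mathcal I_\tau>x)\le\frac{\kappa_{\tau+1/x}}{\tau x}, \tag{18}
$$

with asymptotic equality as $x\to\infty$. Estimates of this type are standard in smoothed analysis [20,21], with the dimension in place of the channel number.

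The mean Green's function $\bar G_\tau=\mathbb E(M-\varepsilon V)^{-1}$ has the elements $(\bar G_\tau)_{ba}=\partial\Phi/\partial M_{ab}$. We differentiate Eq. (7), using $\partial s_j/\partial M_{ab}=(M^\dagger|u_j\rangle\langle u_j|)_{ba}$, and find

$$
\bar G_\tau=M^\dagger\sum_j\chi_j|u_j\rangle\langle u_j|,\qquad \chi_j=\mathbb E\,\frac{w_j}{s_j+Y_\tau}. \tag{19}
$$

This expansion reduces to $G$ as $\tau\to0$, and remains finite on resonance. Indeed, $s_j\chi_j\le1$ and $\sum_j\chi_j=\mathbb E\,Q(Y_\tau)$, so that

$$
\|\bar G_\tau\|_F^2=\sum_js_j\chi_j^2\le\mathbb E\min\{\|Gg\|^2,\ 1/\tau\}. \tag{20}
$$

Appendix A2 combines Eqs. (18) and (20) to prove the variance bound (10). It also shows that

$$
\hat\kappa\le2d+1\qquad\text{whenever}\qquad\varepsilon^2\sum_{j>d}s_j^{-1}\le\frac1{4e}. \tag{21}
$$

## IV. Detailed insights

Let $v$ be the supremum over $E$ of the right-hand side of Eq. (10). For every system, $v\le4+2\ln(N+1)$. Near a Hamiltonian whose geometric multiplicities are at most $\gamma$, the $s_j$ with $j>\gamma$ are bounded away from zero uniformly in $E$. For weak perturbations, Eq. (21) then gives $v\le4+2\ln(2\gamma+2)$, regardless of the order of the degeneracy.

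### A. Level density on all scales

By Eq. (3), $\mathcal D$ is a sum of squared moduli of polynomials in $E$. Its logarithm is therefore subharmonic, and so is the continuous maximum $\Phi_0$. Where $\varepsilon^2P<1$, we have $y_*=0$ and $\Phi_0=\ln|p|^2$. It follows that $\varrho_0=\nabla^2\Phi_0/4\pi$ is a positive measure of mass $N$, supported in the region $\varepsilon^2P(E)\ge1$.

For a twice continuously differentiable function $\phi$ of compact support, $\sum_j\phi(\tilde E_j)=\int\mathcal L\,\nabla^2\phi\,d^2E/4\pi$. We estimate this integral in the same way as for zeros of Gaussian analytic functions [22]. Since $\int\nabla^2\phi\,d^2E=0$ and $|\Phi-\Phi_0-\frac12|\le\frac12$, we find

$$
\Big|\mathbb E\sum_j\phi(\tilde E_j)-\int\phi\,d\varrho_0\Big|\le\frac{\|\nabla^2\phi\|_1}{8\pi}. \tag{22}
$$

By Minkowski's inequality, the standard deviation of the sum is at most $\sqrt v\,\|\nabla^2\phi\|_1/4\pi$.

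The norm $\|\nabla^2\phi\|_1$ is unchanged when $\phi$ is dilated. These bounds therefore resolve arbitrarily small multiplets with the same accuracy as the whole spectrum. For large $N$, the error in the mean is $O(1)$ without any assumption on $H$, including at spectral edges.

### B. Locating every level

Let $r_1\le\dots\le r_N$ be the distances of the perturbed levels from any reference energy $\Omega$, and let $n(\rho)$ count those within distance $\rho$. We compare $n$ with

$$
\nu(\rho)=\int_0^{2\pi}\frac{d\theta}{2\pi}\operatorname{Re}\big[\lambda\operatorname{tr}M^\dagger(S+y_*)^{-1}\big]_{\lambda=\rho e^{i\theta}}. \tag{23}
$$

Denote the averages of $\mathcal L/2$ and $\Phi_0/2$ over the circle $|\lambda|=e^t$ by $J(t)$ and $J_0(t)$. Jensen's formula gives $J(t)=\sum_j\max\{t,\ln r_j\}$, so that $J'(t)=n(e^t)$. Differentiating Eq. (5) gives $J_0'(t)=\nu(e^t)$. Both $J$ and $J_0$ are convex, and $\nu$ rises continuously from $0$ to $N$.

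Equation (8) implies $0\le\mathbb EJ-J_0\le\frac12$. Taking difference quotients over any interval of length $L>0$, we obtain

$$
\nu(\rho e^{-L})-\frac1{2L}\le\mathbb E\,n(\rho)\le\nu(\rho e^{L})+\frac1{2L}. \tag{24}
$$

Now define radii $\rho_j$ by the quantization condition

$$
\nu(\rho_j)=j-\tfrac12,\qquad j=1,\dots,N. \tag{25}
$$

These locate the individual levels, in the sense that for every $j$ and $L>1$,

$$
\Pr\big(|\ln(r_j/\rho_j)|>L\big)\le\frac{8v}{(L-1)^2}. \tag{26}
$$

To prove this, suppose that $r_j>\rho_je^L$. Between the radii $\rho_j$ and $\rho_je^L$ we then have $n\le j-1$ and $\nu\ge j-\frac12$, so $J-J_0$ falls by at least $L/2$. This increment has a mean of modulus at most $\frac12$ and a standard deviation of at most $\sqrt v$. Chebyshev's inequality bounds the probability by $4v/(L-1)^2$. If instead $r_j<\rho_je^{-L}$, then $J-J_0$ rises by at least $L/2$ between $\rho_je^{-L}$ and $\rho_j$, and the same bound applies.

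The constants in Eq. (26) are not optimized. Its significance lies in its uniformity: it holds unchanged through every crossover, while the ratios between the $\rho_j$ become arbitrarily large.

### C. Arbitrary and structured perturbations

The derivative of $\Phi_0$ with respect to $M$ is $M^\dagger(S+y_*)^{-1}$. Its squared Frobenius norm is at most $\operatorname{tr}(S+y_*)^{-1}\le1/\tau$. Hence, for any matrix $W$,

$$
\big|\Phi_0[H+W]-\Phi_0[H]\big|\le2\|W\|_F/\varepsilon. \tag{27}
$$

The conditioning of $\Phi_0$ is thus independent of the distance to any degeneracy.

The choice $y=0$ shows that $\ln|\det(E-H-W)|^2\le\Phi_0[H+W]$. Every fixed perturbation with $\|W\|_F\le\varepsilon$ therefore satisfies $J\le J_0+1$. Moreover, $\sum_{j>N-k}\ln r_j\le J(t)-(N-k)t$. We minimize over $t$, and use $J_0(t)=Nt$ for large $t$, to obtain

$$
\sum_{j>N-k}\ln r_j\le1+\int_{N-k}^N\ln\nu^{-1}(x)\,dx,\qquad k=1,\dots,N. \tag{28}
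$$

This bounds the product of the $k$ largest distances without any statistical assumption. There is no corresponding lower bound for all $W$, because some perturbations leave the spectrum unchanged.

A perturbation may also act through $m$ ports, as $\varepsilon BVC$ with fixed $B$ and $C$ and an $m\times m$ Gaussian matrix $V$. Wherever $T=CGB$ is invertible, the secular determinant equals $p\det T\det(T^{-1}-\varepsilon V)$. Applying the main result to $T^{-1}$ gives

$$
\Phi_0=\ln|p|^2+\max_{y\ge0}\,[\ln\det(1+yT^\dagger T)-y/\tau],
$$

with $0\le\Phi-\Phi_0\le1$ as before, and with $\hat\kappa\le m$ in Eq. (10).

### D. Petermann factors

Let $K_j$ be the Petermann factor of the level $\tilde E_j$. Large intensities occur only near these levels, and Appendix A3 uses this to convert the tail of Eq. (9) into

$$
\mathbb E\sum_jK_j\,\delta^{(2)}(E-\tilde E_j)=\frac{\kappa_\tau(E)}{\pi\varepsilon^2}. \tag{29}
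$$

This average was introduced for $H=0$ by Chalker and Mehlig [23], and was studied for finite-rank $H$ in Ref. [24]. Equation (29) gives it for every $H$, and shows that no degeneracy can raise it above $N/\pi\varepsilon^2$.

### E. The complete set of response strengths

We now take the weak-perturbation limit at a degeneracy $\Omega$. Expand all minors in modes, $\mathcal M^{(r)}=\sum_k\lambda^k\mathcal B^{(r)}_k$. By the classical theory of determinantal divisors [8], the first finite mode $\mathcal B_\star^{(r)}$ has the index $\alpha-l_1-\dots-l_r$, where $l_j=0$ for $j>\gamma$.

The singular values of $\mathcal M^{(r)}$ are the products of $N-r$ singular values of $M$. Thus $\|\mathcal M^{(r)}\|_2^2=|p|^2/(s_1\cdots s_r)$, and as $\lambda\to0$,

$$
s_j\sim\frac{|\lambda|^{2l_j}}{\xi_j^2},\qquad \xi_1\cdots\xi_r=\frac{\|\mathcal B^{(r)}_\star\|_2}{|c_\alpha|}. \tag{30}
$$

This assigns a strength to every Jordan block. The strengths in Eq. (2) are $\xi=\xi_1$ and $\eta^2=\sum_{l_j=\ell}\xi_j^2$.

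Fix a block size $l$, let $N_>$ be the number of larger blocks, and set $\rho^l=\varepsilon\zeta$ and $y=\tau z$. As $\varepsilon\to0$, the ratio $s_j/\tau$ tends to $0$ for $l_j>l$, to $\zeta^2/\xi_j^2$ for $l_j=l$, and to infinity for $l_j<l$. The maximizer lies in $0\le z\le N$, so $J_0$ converges as a function of $\zeta$ once a constant is subtracted. By convexity its derivative converges as well, giving

$$
\nu\to\sum_{l_j<l}l_j+l\sum_{l_j=l}\frac{\zeta^2}{\zeta^2+z\xi_j^2}. \tag{31}
$$

Here $z\ge0$ maximizes $N_>\ln z+\sum_{l_j=l}\ln(\zeta^2+z\xi_j^2)-z$, with the first term absent if $N_>=0$.

Each sector appears on its own scale $\varepsilon^{1/l}$, in agreement with Lidskii's exponents [6]. In the leading sector, the count reaches $\alpha$ exactly at $\zeta=\eta$. The physical response strength of Ref. [4] thus also has a spectral meaning: $(\varepsilon\eta)^{1/\ell}$ is the outer radius of the multiplet in $\varrho_0$.

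## V. Examples

### A. Sharpness at an $N$-bolic point

For $M=0$, we have $Y_\tau=\tau\sum_jw_j$ and $\kappa_\tau=N$. In terms of the digamma function $\psi$, Eqs. (7) and (5) give

$$
\Phi=N[\ln\tau+\psi(N+1)-1],\qquad\Phi_0=N[\ln(N\tau)-1].
$$

This can be checked independently. The quantity $|\det V|^2$ is distributed as a product of independent gamma variables of shapes $1,\dots,N$ [25], and $\sum_{k=1}^N\psi(k)=N\psi(N+1)-N$.

The difference $\Phi-\Phi_0$ tends to $\frac12$ for large $N$, so the constant $1$ in Eq. (8) cannot be lowered below $\frac12$. The variance is $\sum_{k=1}^N\psi'(k)>\ln(N+1)$, so the coefficient of the logarithm in Eq. (10) cannot be lowered below $1$.

### B. Two systems with the same response power

Consider

$$
H=\begin{pmatrix}0&a&0\\0&0&b\\0&0&0\end{pmatrix}\oplus\begin{pmatrix}0&c\\0&0\end{pmatrix}. \tag{32}
$$

Both $(a,b,c)=(2,2,3)$ and $(4,1,0)$ give $p=E^5$ and

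$$
P=5|E|^{-2}+17|E|^{-4}+16|E|^{-6}.
$$

The polynomial $|p|^2P$ determines all norms $\|\mathcal B_m\|_F$. The two systems therefore share all response-strength functions at every reference energy, and both have $\xi=\eta=4$.

They differ in the next term of Eq. (3), since $\mathcal D(0,y)=y^2(y+a^2)(y+b^2)(y+c^2)$. The first system has $l_2=2$ and $\xi_2=3$, and its two inner levels move as $\varepsilon^{1/2}$. In the second they move as $\varepsilon$.

### C. A plateau in the spectral response

The ranks of the modes [5] do distinguish the two systems above, but they cannot describe a crossover. To see this, keep only the $3\times3$ block of Eq. (32), with $a,b>0$. It is always a third-order EP, with $\xi=ab$. With $u=|E|^2$,

$$
\mathcal D=(u+y)^3+y(u+y)(a^2+b^2)+ya^2b^2,
$$

and $\nu=u\,\partial_u\ln\mathcal D$ at $y=y_*$. Two limits cover the regime $a\gg b,\varepsilon$.

First let $a\to\infty$ at fixed $b$ and $h=\varepsilon a$. With $y=\tau z$, we have $\mathcal D\to u^3+zh^2(u+b^2)$, and

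$$
\nu=\frac{u}{u+b^2}+\frac{u^3(2u+3b^2)}{h^2(u+b^2)^2}\qquad\text{for }u^3\le h^2(u+b^2). \tag{33}
$$

Beyond this radius, $\nu=3$.

Next let $a\to\infty$ at fixed $b$ and $\varepsilon$. Now $\mathcal D/a^2\to y(y+u+b^2)$, so that $\tau\le y_*\le2\tau$ and $\nu=u/(u+b^2+y_*)$. Equation (25) gives $b^2+\varepsilon^2\le\rho_1^2\le b^2+2\varepsilon^2$.

Up to numerical factors, the radii are as follows.

| Perturbation strength | $\rho_1$ | $\rho_2,\ \rho_3$ |
|---|---|---|
| $\varepsilon\ll b^2/a$ | $(\varepsilon ab)^{1/3}$ | $(\varepsilon ab)^{1/3}$ |
| $b^2/a\ll\varepsilon\ll b$ | $b$ | $(\varepsilon a)^{1/2}$ |
| $b\ll\varepsilon\ll a$ | $\varepsilon$ | $(\varepsilon a)^{1/2}$ |

Leading-order theory at the EP gives only the first row, whose range vanishes as $b\to0$. In the second row, the displacement of one level is independent of the perturbation strength. This agrees with the secular equation, which in the first limit becomes $E^3-hV_{21}E-hbV_{31}=0$. For $h\gg b^2$, its small root is $-bV_{31}/V_{21}$.

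## VI. Summary of findings

The input is the polynomial $\mathcal D$, or equivalently the singular values of $E-H$.

1. Equation (7) determines the mean perturbed spectrum exactly. The deterministic potential (5) reproduces $\Phi$ to within one.
2. Equations (9), (19), and (29) give the intensity distribution, the mean Green's function, and the mean density of Petermann factors exactly.
3. The quantization condition (25) locates every level, with the uniform error bound (26).
4. The potential is well conditioned, Eq. (27), and bounds the collective splitting under every fixed perturbation, Eq. (28).
5. At a degeneracy, the weak-perturbation limit (31) involves one strength for each Jordan block. The leading sector contains the two strengths of Ref. [4].

## VII. Conclusions

We have extended uniform response theory from leading-order laws for the dominant levels to finite-strength laws for the whole spectrum. The extension rests on an exact relation between the response of the ideal system to a random source and the response of its spectrum to a random perturbation. The same relation shows that the large-$N$ potential of the deformed Ginibre ensemble is accurate to within one at every finite $N$.

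The exact formulas and two-sided bounds assume complex Gaussian perturbations, acting on the whole system or through ports. For other perturbations we have proved only the upper bound (28). Perturbations constrained by reciprocity or other symmetries are a natural next case. It also remains open whether the optimal constant in Eq. (8) is $\frac12$.

## Appendix A: Remaining steps of the derivation

### 1. Continuity and differentiation

Let $\Gamma=\sum_jw_j$. Equation (11) gives $0\le Y_\tau\le\tau\Gamma$, and $Q(Y_\tau)\le1/\tau$ gives $w_j/(s_j+Y_\tau)\le1/\tau$. The maximum in Eq. (7) lies between $\Gamma\ln\tau-1$ and $\sum_jw_j\ln(s_j+\tau\Gamma)$. For positive weights, the maximum and the maximizer are continuous in $s\in[0,\infty)^N$.

By dominated convergence, the averages over the weights in Eqs. (6), (7), (9), and (19) are continuous in $M$, and Eq. (7) may be differentiated under the average. For positive $s_j$, the maximum exceeds $\sum_jw_j\ln s_j$ by at most $\tau\Gamma^2/s_1$, which justifies the limit in step 5. With all weights set to one, the same bounds give $s_1+y_*\ge\tau$ and show that $\Phi_0$ is continuously differentiable.

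The averages over $V$ are Gaussian convolutions in $M$, and hence smooth. Here we use that the logarithm of the modulus of a nonzero polynomial has finite Gaussian moments of all orders. Since $\det X$ is affine in $X_{ab}$, the derivative $(X^{-1})_{ba}$ of $\ln|\det X|^2$ has at most a simple pole in this variable. It is therefore integrable and equals the weak derivative, which justifies $(\bar G_\tau)_{ba}=\partial\Phi/\partial M_{ab}$.

Matrices with distinct positive $s_j$ are dense, so the results extend to all $M$.

### 2. Proof of Eqs. (10) and (21)

Choose units in which $\tau=1$. Write $\Phi_\sigma[X]$ and $\bar G_\sigma[X]$ for the averages at strength $\sigma$ around a matrix $X$, and let $X_t=M-\sqrt t\,V$. The function $\Phi_\sigma$ solves the heat equation with generator $\sum_{ab}\partial_{X_{ab}}\partial_{\bar X_{ab}}$. Consequently,

$$
\frac{d}{d\sigma}\mathbb E\,\Phi_\sigma[X_{1-\sigma}]^2=-2\,\mathbb E\|\bar G_\sigma[X_{1-\sigma}]\|_F^2.
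$$

The differentiated quantity equals $\mathbb E\mathcal L^2$ at $\sigma=0$ and $\Phi^2$ at $\sigma=1$. Integrating and applying Eq. (20), we find

$$
\operatorname{var}\mathcal L\le2\int_0^1d\sigma\int_0^{1/\sigma}dx\,\Pr(\mathcal I_{1-\sigma}>x). \tag{A1}
$$

Let $x_0=\hat\kappa/(1-\sigma)$. For $x\ge1$, Eq. (18) and the monotonicity of $\kappa$ bound the probability by $x_0/x$. As $x_0\ge1$, it is at most $\min\{1,x_0/x\}$ for all $x$.

For $\sigma\ge1/(1+\hat\kappa)$, we bound the inner integral by $1/\sigma$. This range contributes at most $\ln(1+\hat\kappa)$ to the double integral.

For smaller $\sigma$, the variable $q=\sigma x_0$ runs from $0$ to $1$, and the inner integral is at most $x_0(1-\ln q)$. Since $x_0\,d\sigma\le dq$, this range contributes at most $\int_0^1(1-\ln q)\,dq=2$. This proves Eq. (10).

To prove Eq. (21), restore the units and set $\tau'=2e\tau$. We have $\tau\partial_\tau\Phi_0=y_*/\tau$, which is nondecreasing by Eq. (11) with unit weights. Equations (16) and (8) then give

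$$
\kappa_{2\tau}\le\Phi\big|_{2\tau}^{\tau'}\le1+\Phi_0\big|_{2\tau}^{\tau'}\le1+\frac{y_*}{\tau'},
$$

where $y_*$ is evaluated at $\tau'$. Under the hypothesis of Eq. (21),

$$
\frac{y_*}{\tau'}=\sum_j\frac{y_*}{s_j+y_*}\le d+y_*\sum_{j>d}\frac1{s_j}\le d+\frac{y_*}{2\tau'}.
$$

Thus $y_*/\tau'\le2d$, and $\hat\kappa\le2d+1$.

### 3. Proof of Eq. (29)

We adapt the limiting-area argument of Ref. [21]. The perturbed levels are almost surely simple. Their spectral projectors $P_j$ satisfy $K_j=\operatorname{tr}P_j^\dagger P_j$, which is the mean of $\|P_jg\|^2$ over the source. The intensity is $\mathcal I_\tau=\|\sum_jP_jg/(E-\tilde E_j)\|^2$. For any bounded continuous $\phi$, it follows that

$$
\lim_{x\to\infty}x\int_{\mathcal I_\tau>x}\phi\,d^2E=\pi\sum_j\phi(\tilde E_j)\|P_jg\|^2. \tag{A2}
$$

Before the limit is taken, the mean of the left-hand side is $\int\phi\,x\Pr(\mathcal I_\tau>x)\,d^2E$. By Eqs. (9) and (18), $x\Pr(\mathcal I_\tau>x)$ tends to $\kappa_\tau/\tau$ and is at most $\kappa_{2\tau}/\tau$ for $x\ge1/\tau$. This bound is integrable over $E$, because $Y_{2\tau}\le\max\{0,2\tau\Gamma-s_1\}$ and $s_1$ grows as $|E|^2$. The mean therefore converges to $\int\phi\,\kappa_\tau\,d^2E/\tau$.

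Fatou's lemma with $\phi=1$ now shows that $\mathbb E\sum_jK_j$ is finite. The region $\mathcal I_\tau>x$ is covered by discs of radii $N\|P_jg\|/\sqrt x$ around the levels. The left-hand side of Eq. (A2) is thus dominated by the integrable variable $\pi N^2\|\phi\|_\infty\sum_j\|P_jg\|^2$. We may interchange the limit and the average, which proves Eq. (29).
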